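\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Phase retrieval for dyadic Morlet filter banks on $\R$ and $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mallat and Waldspurger asked whether a signal can be recovered from the modulus of its wavelet transform at a geometric sequence of scales, and they answered this question for Cauchy wavelets. We answer it for real signals and Morlet filter banks in every dimension. Each real-valued $f\in L^2(\R^d)$ is determined up to sign by the moduli belonging to $d$ independent orientations and any unbounded set of scales, such as the dyadic one. No bandlimiting, decay or smoothness is assumed. Complex signals are determined up to a global phase once the opposite orientations are added. It follows that every layer of the scattering cascade is injective up to sign. Examples show that finitely many scales are in general not enough.
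\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is wavelet phase retrieval from a discrete set of scales. Given a wavelet $\psi$, a factor $\alpha>1$ and the dilates $\psi_j=\alpha^{-j}\psi(\alpha^{-j}\cdot)$, Mallat and Waldspurger \cite{MW} posed the problem
\begin{equation}\label{problem}
\text{reconstruct } f\in L^2(\R)\text{ from } \left(|f\ast\psi_j|\right)_{j\in\Z}.
\end{equation}
We treat this problem, and its directional version on $\R^d$, for the \textit{Morlet wavelets}
\begin{equation*}
\psi_\omega(x)=(2\pi)^{-d/2}\left(e^{|\omega|^2/2}e^{i\omega\cdot x}-1\right)e^{-|x|^2/2},\qquad
\widehat{\psi_\omega}(\xi)=\left(e^{\omega\cdot\xi}-1\right)e^{-|\xi|^2/2},
\end{equation*}
where $\omega\in\R^d\setminus\{0\}$. The associated transform is
\begin{equation*}
W_\omega f(b,a)=a^{-d}\int_{\R^d}f(x)\,\psi_\omega\left(\frac{b-x}{a}\right)\dd x\qquad(b\in\R^d,\ a>0).
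\end{equation*}
A \textit{Morlet filter bank} is given by a finite set $\Omega$ of orientations $\omega$ and a set $A$ of scales, typically $A=2^{\Z}$. The moduli of its outputs are the scalograms of audio processing. For $d=2$, they form the first layer of the scattering networks used for images \cite{BM,Mal}.

Our main result (Theorem \ref{thm:main}) says that these moduli determine every real-valued $f\in L^2(\R^d)$ up to sign, provided that $\Omega$ spans $\R^d$ and $A$ is unbounded.

Few cases of \eqref{problem} have been settled. For Cauchy wavelets, two scales determine the analytic part of the signal up to a global phase \cite{MW}. The proof depends on all scales being restrictions of a single holomorphic function. Waldspurger \cite{Wal} reconstructs signals numerically for other wavelets, but regards a general uniqueness theory as out of reach. Real-valued wavelets lead to a sign retrieval problem, which is studied in \cite{ABW2,ADGT}.\\
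The result closest to ours is due to Alaifari, Bartolucci and Wellershoff \cite{ABW1}. They prove uniqueness for real \textit{bandlimited} signals on $\R$ and a class of wavelets that contains $\psi_\omega$, even from samples in $b$. Their method extracts a derivative of $f$ as $a\to0$, so it is not available for general $f\in L^2$. Bandlimiting is also assumed in the recent paper \cite{LNWZ}, where the Morlet wavelet is paired with a specially designed companion. In higher dimensions, F\"uhr \cite{Fu} studies continuous wavelet transforms over dilation groups by way of operator recovery. We know of no earlier uniqueness theorem for dyadic Morlet filter banks without bandlimiting, nor of one for images.

Our approach resembles Bartusel's treatment of the short-time Fourier transform \cite{Bar}. He converts the spectrogram into lag products $f\cdot\overline{f(\cdot-x)}$ for certain admissible translations $x$. He then initializes the phase with the help of Lebesgue's density theorem and propagates it along these translations. The propagation stops only where the support of $f$ is disconnected.\\
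We show that the Morlet scalogram at scale $a$ is also a lag product. Its factors are Gaussian regularizations of $\widehat f$, and the only lag is $\omega/a$. The regularizations are entire, so the phase can be propagated across any gap in the spectrum. As $a\to\infty$, the multiples of the lag fill a line, while the normalized regularizations converge to $\widehat f$ at its Lebesgue points. This settles the case $d=1$. For $d\geq2$, the propagation must also change direction, in general at points where $\widehat f$ vanishes. Most of our work goes into this step.

\subsection{Structure of the paper}

Section \ref{sec:gen} derives the lag product identity (Theorem \ref{thm:lag}) and the behaviour at Lebesgue points. Section \ref{sec:R} proves uniqueness on $\R$ (Theorem \ref{thm:R}) and gives counterexamples for finite sets of scales.\\
Section \ref{sec:Rd} deals with $\R^d$. There we first recover the support of $\widehat f$ from the growth of the regularizations, and then control their increments by potential theory. After the proof of Theorem \ref{thm:main}, we draw consequences for the scattering cascade and for the continuity of the reconstruction.

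\subsection{Notation}

We write $z\cdot w=\sum_jz_jw_j$ for $z,w\in\C^d$, without conjugation, and $\T=\{\gamma\in\C\mid|\gamma|=1\}$. Lebesgue measure on $\R^d$ is denoted by $\vol$. The Fourier transform is $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\dd x$. The \textit{spectrum} $S(f)$ is the smallest closed set outside of which $\widehat f$ vanishes almost everywhere. A point $y$ is a \textit{Lebesgue point} of $\widehat f$ if the mean of $|\widehat f-\widehat f(y)|$ over the ball of radius $r$ around $y$ tends to $0$ as $r\to0$.

Throughout, $A\subseteq(0,\infty)$ is a fixed unbounded set. The letter $C$ denotes absolute constants, and $C_d$ denotes a constant depending only on $d$.

\section{Morlet scalograms and lag products}\label{sec:gen}

In this section, $d\geq1$ is arbitrary and $\omega\in\R^d\setminus\{0\}$ is fixed.

\subsection{Analytic continuation of the transform}

For $f\in L^2(\R^d)$, $a>0$ and $z\in\C^d$, put
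\begin{align*}
L_af(z)&:=\int_{\R^d}\widehat f(\xi)\,e^{a^2\left(z\cdot\xi-|\xi|^2/2\right)}\dd\xi,\\
D_{\omega,a}f(z)&:=L_af\left(z+\frac{\omega}{a}\right)-L_af(z)=\int_{\R^d}\widehat f(\xi)\,\widehat{\psi_\omega}(a\xi)\,e^{a^2z\cdot\xi}\dd\xi.
\end{align*}
Imaginary values of $z$ will play the role of positions, and real values that of frequencies.

\begin{lemma}\label{lm:basic}
Let $f\in L^2(\R^d)$ and $a>0$.
\begin{enumerate}[a)]
\item The functions $L_af$ and $D_{\omega,a}f$ are entire. If $f\neq0$, neither vanishes identically, and their zeros in $\R^d$ form a null set.
\item For $b\in\R^d$, we have $(2\pi)^dW_\omega f(b,a)=D_{\omega,a}f(ib/a^2)$.
\item For $z\in\C^d$, we have $D_{-\omega,a}f(z)=-D_{\omega,a}f(z-\omega/a)$.
\item If $f$ is real-valued, then $W_{-\omega}f=\overline{W_\omega f}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Gaussian factor makes both integrals converge locally uniformly in $z$, so they are entire. On $i\R^d$, they are rescaled inverse Fourier transforms of $\widehat f$ times a factor that is non-zero almost everywhere. Hence they are non-zero if $f\neq0$. A non-zero entire function restricts to a non-zero real-analytic function on $\R^d$, which gives a).

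Part b) is the convolution theorem, c) is immediate from the definition, and d) follows from $\psi_{-\omega}=\overline{\psi_\omega}$.
\end{proof}

\subsection{Phase retrieval and lag products}

The following identity takes the place of the ambiguity function relation in \cite{Bar}. For an entire function $F$, define the entire function $F^\sharp(z):=\overline{F(-\overline z)}$.

\begin{theorem}\label{thm:lag}
Let $f\in L^2(\R^d)$, $a>0$ and $b\in\R^d$. Write $F=D_{\omega,a}f$, $h=\omega/a$ and $z=ib/a^2$. Then
\begin{align*}
(2\pi)^{2d}\,|W_\omega f(b,a)|^2&=F(z)F^\sharp(z),\\
(2\pi)^{2d}\,|W_{-\omega}f(b,a)|^2&=F(z-h)F^\sharp(z+h).
\end{align*}
If $f$ is real-valued, both expressions equal $-F(z)F(z-h)$.
\end{theorem}

\begin{proof}
Since $-\overline z=z$, we have $F^\sharp(z)=\overline{F(z)}$ and $F^\sharp(z+h)=\overline{F(z-h)}$. The two formulas now follow from Lemma \ref{lm:basic} b) and c). For real $f$, part d) of that lemma gives $|W_{\pm\omega}f|^2=W_\omega f\cdot W_{-\omega}f$.
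\end{proof}

We will use only one consequence of these formulas. It has the advantage of being linear in each of the two signals under comparison.

\begin{definition}
Two signals $f,g\in L^2(\R^d)$ are called {\normalfont $\omega$-linked} if
\begin{equation}\label{linked}
D_{\omega,a}f(z+\tau)\,D_{\omega,a}g(z)=D_{\omega,a}g(z+\tau)\,D_{\omega,a}f(z)
\end{equation}
for all $a\in A$, all $z\in\C^d$ and all {\normalfont admissible translations} $\tau\in\frac{2}{a}\Z\,\omega$.
\end{definition}

\begin{lemma}\label{lm:linked}
Let $f,g\in L^2(\R^d)$.
\begin{enumerate}[a)]
\item If $|W_\omega f|=|W_\omega g|$ and $|W_{-\omega}f|=|W_{-\omega}g|$ on $\R^d\times A$, then $f$ and $g$ are $\omega$-linked.
\item If $f$ and $g$ are $\omega$-linked, they are also $(-\omega)$-linked. Moreover, $f$ and $g-\gamma f$ are $\omega$-linked for every $\gamma\in\C$.
\end{enumerate}
\end{lemma}

\begin{proof}\mbox{}
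\begin{enumerate}[a)]
\item We may assume $f\neq0$. Fix $a\in A$ and let $F=D_{\omega,a}f$, $G=D_{\omega,a}g$ and $h=\omega/a$. Entire functions that agree on $i\R^d$ agree everywhere. Theorem \ref{thm:lag} therefore gives, for all $z\in\C^d$,
\begin{align*}
F(z+h)F^\sharp(z+h)&=G(z+h)G^\sharp(z+h),\\
F(z-h)F^\sharp(z+h)&=G(z-h)G^\sharp(z+h).
\end{align*}
Multiply the first equation by $G(z-h)$ and the second by $G(z+h)$. The right-hand sides then coincide. Cancelling $F^\sharp\not\equiv0$, we find
\begin{equation*}
F(z+h)G(z-h)=G(z+h)F(z-h).
\end{equation*}
Thus the meromorphic function $G/F$ has period $2h$, and hence period $2nh$ for each $n\in\Z$. Clearing denominators gives \eqref{linked}.
\item The first claim follows from Lemma \ref{lm:basic} c). For the second, note that \eqref{linked} is linear in $g$ and holds for $g=f$.\qedhere
\end{enumerate}
\end{proof}

The step from equal moduli on two parallel lines to periodicity is familiar in one complex variable, see \cite{MW,Wel}. In \cite{MW}, the lines come from two scales of the Cauchy transform, and the Blaschke condition excludes periodic zeros. In our setting both lines belong to the same scale, and non-constant periodic quotients do occur (subsection \ref{subs:finite}). We will exclude them by letting the period tend to zero.

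\subsection{Phase initialization}

Define $N_a(y):=(2\pi)^{d/2}a^{-d}e^{a^2|y|^2/2}$ for $y\in\R^d$.

\begin{lemma}\label{lm:init}
Let $f\in L^2(\R^d)$ and let $y$ be a Lebesgue point of $\widehat f$. Suppose that $y_a\in\R^d$ satisfy $|y_a-y|=O(1/a)$ as $a\to\infty$.
\begin{enumerate}[a)]
\item We have $L_af(y_a)/N_a(y_a)\to\widehat f(y)$.
\item If $\omega\cdot y\neq0$, then
\begin{equation*}
\frac{D_{\omega,a}f(y_a)}{N_a(y_a+\omega/a)-N_a(y_a)}\to\widehat f(y).
\end{equation*}
\item If $\omega\cdot y\neq0$ and $\widehat f(y)\neq0$, then $a^{-2}\log|L_af(y)|$ and $a^{-2}\log|D_{\omega,a}f(y)|$ both tend to $|y|^2/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Completing the square gives
\begin{equation*}
\frac{L_af(y_a)}{N_a(y_a)}-\widehat f(y)=\frac{a^d}{(2\pi)^{d/2}}\int_{\R^d}\left(\widehat f(\xi)-\widehat f(y)\right)e^{-a^2|\xi-y_a|^2/2}\dd\xi.
\end{equation*}
Since $|\xi-y_a|^2\geq\frac12|\xi-y|^2-|y_a-y|^2$, the right-hand side is bounded by a constant times
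\begin{equation*}
a^d\int_{\R^d}|\widehat f(\xi)-\widehat f(y)|\,e^{-a^2|\xi-y|^2/4}\dd\xi=C_d\int_0^\infty m(r/a)\,r^{d+1}e^{-r^2/4}\dd r.
\end{equation*}
Here $m(r)$ is the mean of $|\widehat f-\widehat f(y)|$ over the ball of radius $r$ around $y$. The function $m$ tends to $0$ at $0$, and it is bounded because $\widehat f\in L^2$. Dominated convergence proves a).

If $\omega\cdot y\neq0$, the quotient
\begin{equation*}
\frac{N_a(y_a+\omega/a)}{N_a(y_a)}=e^{a\,\omega\cdot y_a+|\omega|^2/2}
\end{equation*}
tends to $0$ or to $\infty$. Hence b) follows by applying a) to both $y_a$ and $y_a+\omega/a$. Taking logarithms in a) and b) with $y_a=y$ gives c).
\end{proof}

\section{Morlet phase retrieval on $\R$}\label{sec:R}

\subsection{Uniqueness for unbounded sets of scales}

We first propagate along a line. The argument works in every dimension, and we state it accordingly.

\begin{lemma}\label{lm:line}
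Let $f,g\in L^2(\R^d)$ be $\omega$-linked and let $t\in\R$. Then
\begin{equation*}
\widehat f(y+t\omega)\,\widehat g(y)=\widehat g(y+t\omega)\,\widehat f(y)\qquad\text{for almost every }y\in\R^d.
\end{equation*}
\end{lemma}

\begin{proof}
For almost every $y$, both $y$ and $y+t\omega$ are Lebesgue points of $\widehat f$ and $\widehat g$, and neither is orthogonal to $\omega$. For $a\in A$, choose $\tau_a\in\frac2a\Z\,\omega$ with $|\tau_a-t\omega|\leq|\omega|/a$. Apply \eqref{linked} with $z=y$ and $\tau=\tau_a$. Divide by the denominators of Lemma \ref{lm:init} b) at the points $y$ and $y+\tau_a$, and let $a\to\infty$ in $A$.
\end{proof}

For $d=1$, one line contains all frequencies, so this already solves \eqref{problem} for real signals.

\begin{theorem}\label{thm:R}
Let $\omega\in\R\setminus\{0\}$ and $f,g\in L^2(\R)$.
\begin{enumerate}[a)]
\item If $f$ and $g$ are real-valued and $|W_\omega f|=|W_\omega g|$ on $\R\times A$, then $g=\pm f$.
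\item If $|W_\omega f|=|W_\omega g|$ and $|W_{-\omega}f|=|W_{-\omega}g|$ on $\R\times A$, then $g=\gamma f$ for some $\gamma\in\T$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with b). By Lemma \ref{lm:basic}, $W_\omega f(\cdot,a)$ vanishes identically only if $f=0$, so we may assume $f\neq0$. Lemmas \ref{lm:linked} and \ref{lm:line} and Fubini's theorem give $\widehat f(y')\widehat g(y)=\widehat g(y')\widehat f(y)$ for almost all $(y,y')\in\R^2$. Fix a point $y$ with $\widehat f(y)\neq0$ for which this holds for almost every $y'$. We obtain $g=\gamma f$ with $\gamma=\widehat g(y)/\widehat f(y)$. Equality of the moduli forces $|\gamma|=1$.

Part a) follows from b) and Lemma \ref{lm:basic} d).
\end{proof}

\subsection{Finite sets of scales}\label{subs:finite}

Two scales are enough for Cauchy wavelets \cite{MW}. The Morlet wavelet behaves differently. In Theorem \ref{thm:R} b), the set $A$ cannot be replaced by any finite set of dyadic scales. The example extends to $\R^d$ at no cost.

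\begin{example}\label{ex:finite}
Let $\omega_1,\dots,\omega_d$ be a basis of $\R^d$ and let $A_0$ be a finite set of positive rationals. There is a Schwartz function $f$ with $\overline f\notin\C f$ such that $|W_\omega f|=|W_\omega\overline f|$ on $\R^d\times A_0$ for all $\omega\in\{\pm\omega_1,\dots,\pm\omega_d\}$.
\end{example}

\begin{proof}
Let $\widehat\varphi(\xi)=e^{-|\xi|^2/2}$ and $s=1+a^2$. A Gaussian integral gives
\begin{equation*}
W_\omega\varphi(b,a)=(2\pi s)^{-d/2}e^{-|b|^2/(2s)}\left(e^{a^2|\omega|^2/(2s)}e^{ia\,\omega\cdot b/s}-1\right).
\end{equation*}
Let $n\geq1$ be a common denominator of the numbers $a/(1+a^2)$, $a\in A_0$. Choose $x_0$ with $\omega_j\cdot x_0=2\pi n$ for all $j$. For the $\omega$ and $a$ in question, the last bracket does not change when $b$ is replaced by $b-x_0$. Hence $W_\omega\varphi(b-x_0,a)=r\,W_\omega\varphi(b,a)$ with a real factor $r=r(b,a)$. For $f=\varphi+i\varphi(\cdot-x_0)$, both $|W_\omega f|$ and $|W_\omega\overline f|$ therefore equal $\sqrt{1+r^2}\,|W_\omega\varphi|$. Since $\varphi$ and $\varphi(\cdot-x_0)$ are linearly independent, so are $f$ and $\overline f$.
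\end{proof}

For real signals, at least two neighbouring dyadic scales are insufficient.

\begin{example}\label{ex:two}
Let $\omega>0$. There are real-valued Schwartz functions $f$ and $g\neq\pm f$ with $|W_\omega f|=|W_\omega g|$ on $\R\times\{1,2\}$.
\end{example}

\begin{proof}
Consider the polynomials
\begin{equation*}
R(w)=(w+1)(w-i)(w+i)^2,\qquad\widetilde R(w)=(w+1)(w+i)(w-i)^2.
\end{equation*}
Comparing linear factors shows that
\begin{equation}\label{poly}
R\left(e^{i\pi/a}w\right)(w^a+1)=\widetilde R(w)(w^a-1)\qquad\text{for }a\in\{1,2\}.
\end{equation}
Write $w=e^{\omega\xi}$ and define $p$ by $\widehat p(\xi)=e^{-i\pi/4}w^{-2}R(w)e^{-\xi^2}$. Then $\overline{\widehat p(-\xi)}=\widehat p(\xi)$, so $p$ is real. The real function $q(x)=p(3\pi/\omega-x)$ satisfies
\begin{equation*}
\widehat q(\xi)=e^{i\pi/4}e^{-3\pi i\xi/\omega}\,w^{-2}\widetilde R(w)e^{-\xi^2}.
\end{equation*}

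Fix $a\in\{1,2\}$ and put $\sigma=\pi/(a\omega)$. The substitution $\xi\mapsto\xi+i\sigma$ multiplies $w$ by $e^{i\pi/a}$. By \eqref{poly} and $(2+a^2)\sigma=3\pi/\omega$, it turns $\widehat p(\xi)\widehat{\psi_\omega}(a\xi)$ into a non-zero constant multiple of $\widehat q(\xi)\widehat{\psi_\omega}(a\xi)$. Let $P=D_{\omega,a}p$ and $Q=D_{\omega,a}q$. A shift of the contour of integration gives
\begin{equation*}
Q(z)=c\,e^{-ia^2\sigma z}P(z)
\end{equation*}
with a constant $c$. The exponential changes sign under translation by $h=\omega/a$, and so $P(z)Q(z-h)+Q(z)P(z-h)=0$. By Theorem \ref{thm:lag}, the signals $f=p+q$ and $g=p-q$ have the same scalogram at scale $a$.
\end{proof}

\section{Morlet phase retrieval on $\R^d$}\label{sec:Rd}

\subsection{Orientations and connectivity}

In higher dimensions, Lemma \ref{lm:line} only compares frequencies that differ by a multiple of an orientation. This suffices if $\{\widehat f\neq0\}$ is connected by such steps, in the spirit of \cite{Bar}. For a general signal it is not. The set may split into two parts such that no line in the given directions meets both, and these parts may even have the same closure. Nevertheless, no connectivity assumption is needed.

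\begin{theorem}\label{thm:main}
Let $\Omega\subseteq\R^d\setminus\{0\}$ span $\R^d$ and let $A\subseteq(0,\infty)$ be unbounded. Suppose that $f,g\in L^2(\R^d)$ satisfy
\begin{equation*}
|W_\omega f(b,a)|=|W_\omega g(b,a)|\qquad\text{for all }\omega\in\Omega,\ a\in A,\ b\in\R^d.
\end{equation*}
\begin{enumerate}[a)]
\item If $f$ and $g$ are real-valued, then $g=\pm f$.
\item If $\Omega=-\Omega$, then $g=\gamma f$ for some $\gamma\in\T$.
\end{enumerate}
\end{theorem}

\begin{remark}
By Theorem \ref{thm:lag}, $|W_\omega f(\cdot,a)|^2$ is real-analytic. For each $\omega$ and $a$, it is therefore enough to assume equality for $b$ in some set of positive measure.
\end{remark}

The proof occupies the next three subsections.

\subsection{Recovering the spectrum}

For $f\in L^2(\R^d)\setminus\{0\}$ and $y\in\R^d$, define
\begin{equation*}
\Psi_f(y):=\max_{\xi\in S(f)}\left(y\cdot\xi-\frac{|\xi|^2}{2}\right)=\frac{|y|^2-\dist(y,S(f))^2}{2}.
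\end{equation*}
This function is convex, hence differentiable almost everywhere. Every point of $S(f)$ nearest to $y$ is a subgradient at $y$. Wherever $\nabla\Psi_f(y)$ exists, it is therefore the nearest point.

We show that $\Psi_f$ is the exact growth rate of the regularizations, on and off the spectrum. Scaling limits of this kind are a standard tool for Fourier--Laplace transforms, see \cite[Chapter 16]{H2}. We need the following compactness theorem \cite[Theorem 4.1.9]{H1}. Suppose that a sequence of subharmonic functions on $\C^d$ is locally uniformly bounded above and does not tend to $-\infty$ locally uniformly. Then a subsequence $(u_n)$ converges in $L^1_{\mathrm{loc}}$ to a subharmonic function $u$, and $\limsup_nu_n\leq u$ everywhere. If the $u_n$ are plurisubharmonic, then so is $u$.

\begin{lemma}\label{lm:growth}
Let $f\in L^2(\R^d)\setminus\{0\}$ and $\omega\neq0$. Let $u_a$ denote either the family $a^{-2}\log|L_af|$ or the family $a^{-2}\log|D_{\omega,a}f|$.
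\begin{enumerate}[a)]
\item As $a\to\infty$, we have $u_a(z)\leq\Psi_f(\re z)+o(1)$ locally uniformly on $\C^d$.
\item Every sequence of scales tending to $\infty$ has a subsequence along which $u_a$ converges in $L^1_{\mathrm{loc}}(\C^d)$ to a plurisubharmonic function $u$. This function satisfies $u(y)=\Psi_f(y)$ for every $y\in\R^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $S=S(f)$ and $\Psi=\Psi_f$.

a) For $a\geq1$ and $y=\re z$, we have
\begin{equation*}
|L_af(z)|\leq e^{(a^2-1)\Psi(y)}\int_S|\widehat f(\xi)|\,e^{y\cdot\xi-|\xi|^2/2}\dd\xi,
\end{equation*}
and the integral is locally bounded in $y$. The bound for $D_{\omega,a}f$ follows from its definition and the continuity of $\Psi$.

b) The Lebesgue points $y$ of $\widehat f$ with $\widehat f(y)\neq0$ and $\omega\cdot y\neq0$ are dense in $S$. At each of them, $u_a(y)\to|y|^2/2$ by Lemma \ref{lm:init} c). Together with a), this allows us to apply the compactness theorem. The limit $u$ satisfies $u(z)\leq\Psi(\re z)$ almost everywhere, and hence everywhere by the sub-mean value inequality. It also satisfies $u(y)\geq|y|^2/2$ at the Lebesgue points just described. By upper semicontinuity,
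\begin{equation*}
u(\xi)=\frac{|\xi|^2}{2}=\Psi(\xi)\qquad\text{for all }\xi\in S.
\end{equation*}

Now let $y\in\R^d\setminus S$. Choose a nearest point $\xi\in S$ and put $\delta=|y-\xi|$. For $\zeta\in\C$, let $z_\zeta=\xi+\zeta(y-\xi)$ and
\begin{equation*}
v(\zeta):=u(z_\zeta)-\left(\re z_\zeta\cdot\xi-\frac{|\xi|^2}{2}\right).
\end{equation*}
Then $v$ is subharmonic and $v(0)=0$. With $s=\re\zeta$, the upper bound for $u$ reads
\begin{equation*}
v(\zeta)\leq\frac{|z_s-\xi|^2-\dist(z_s,S)^2}{2}.
\end{equation*}
Thus $v(\zeta)\leq\delta^2|\zeta|^2/2$ everywhere. Moreover, $v\leq0$ for $0\leq s\leq1$, because $\xi$ is then a nearest point for $z_s$ as well.

Suppose that $v$ does not vanish identically on the strip $0<\re\zeta<1$. By the maximum principle it is negative there, so $v\leq-c_0<0$ on the disc $|\zeta-\frac12|\leq\frac14$. Comparison with a harmonic function gives
\begin{equation*}
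v(\zeta)\leq\frac{c_0}{\log2}\,\log|2\zeta-1|\qquad\text{for }\tfrac14\leq\left|\zeta-\tfrac12\right|\leq\tfrac12.
\end{equation*}
Hence there is $c>0$ with $v(\zeta)\leq-c|\zeta|$ for all small $\zeta$ in the sector $|\arg\zeta|\leq\pi/4$. The sub-mean value inequality on the circle $|\zeta|=r$ now yields
\begin{equation*}
0=v(0)\leq-\frac{cr}{4}+\frac{\delta^2r^2}{2},
\end{equation*}
which is false for small $r$. So $v=0$ on the open strip. Upper semicontinuity gives $v(1)=0$, that is, $u(y)=\Psi(y)$.
\end{proof}

\begin{theorem}\label{thm:spectrum}
Let $\omega_1,\dots,\omega_d$ be a basis of $\R^d$. If $f,g\in L^2(\R^d)\setminus\{0\}$ are $\omega_j$-linked for every $j$, then $S(f)=S(g)$.
\end{theorem}

\begin{proof}
Fix $\omega=\omega_j$. By Lemma \ref{lm:growth}, there is a sequence $a\to\infty$ in $A$ along which $a^{-2}\log|D_{\omega,a}f|$ and $a^{-2}\log|D_{\omega,a}g|$ converge in $L^1_{\mathrm{loc}}(\C^d)$. Call the limits $u_f$ and $u_g$. Given $t\in\R$, choose admissible translations $\tau_a\to t\omega$. Taking logarithms in \eqref{linked} and passing to the limit, we find
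\begin{equation*}
u_f(z+t\omega)+u_g(z)=u_g(z+t\omega)+u_f(z)
\end{equation*}
for almost every $z\in\C^d$. Both sides are subharmonic, so they agree everywhere. On $\R^d$, this says that $\Psi_f-\Psi_g$ is invariant under translation by $t\omega$.

Since the $\omega_j$ form a basis, $\dist(\cdot,S(f))^2-\dist(\cdot,S(g))^2$ is constant. The constant is $\leq0$ on $S(f)$ and $\geq0$ on $S(g)$, so it is zero. The two closed sets therefore coincide.
\end{proof}

\subsection{Increments of the regularization}

Each orientation gives information about a different function $D_{\omega,a}f$. To pass from one orientation to another, we show that at most real points, one of the two terms in $D_{\omega,a}f=L_af(\cdot+\omega/a)-L_af$ is negligible. This does not follow directly from Lemma \ref{lm:growth}. That lemma describes $\log|L_af|$ up to $o(a^2)$, whereas the increments in question have size $a$. The following estimate closes the gap.

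\begin{lemma}\label{lm:weak}
Let $E$ be holomorphic near the polydisc $\{\zeta\in\C^d\mid\max_j|\zeta_j|\leq4\}$, with $|E|\leq1$ on this polydisc. Suppose that $|E(\zeta^0)|\geq e^{-N}$ for some $\zeta^0$ with $\max_j|\zeta^0_j|\leq1$. Then, for $0<\delta\leq1$ and $\lambda>0$,
\begin{equation*}
\vol\left\{t\in[-1,1]^d\;\middle|\;|E(t+\delta e_d)|>e^\lambda|E(t)|\right\}\leq\frac{C_dN\delta}{\lambda}.
\end{equation*}
\end{lemma}

\begin{proof}
First let $d=1$. Let $w_1,\dots,w_M$ be the zeros of $E$ in $|\zeta|\leq3$, repeated according to multiplicity. The Green function of the disc $|\zeta|<4$ is
\begin{equation*}
\Gamma(\zeta,w)=\log\left|\frac{16-\overline w\zeta}{4(\zeta-w)}\right|.
\end{equation*}
Dividing $E$ by Blaschke factors preserves the bound $|E|\leq1$. Hence
\begin{equation*}
H:=-\log|E|-\sum_{n=1}^M\Gamma(\cdot,w_n)
\end{equation*}
is non-negative, and it is harmonic for $|\zeta|<3$. Each $\Gamma(\zeta^0,w_n)$ is bounded below by a positive absolute constant. Evaluation at $\zeta^0$ thus gives $M\leq CN$ and $H(\zeta^0)\leq N$. By Harnack's inequality, $H+|\nabla H|\leq CN$ for $|\zeta|\leq2$. On $[-2,2]$, we can therefore write
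\begin{equation}\label{riesz}
\log|E(t)|=\sum_{n=1}^M\log|t-w_n|+H_1(t),\qquad|H_1|+|H_1'|\leq CN.
\end{equation}
In particular,
\begin{equation}\label{mean}
\int_{-1}^1-\log|E(t)|\dd t\leq CN.
\end{equation}

Let $\mu_n$ be the Poisson measure on $\R$ with centre $\re w_n$ and height $|\operatorname{Im}w_n|$, understood as a point mass if $w_n$ is real. The function $\log|t+\delta-w_n|-\log|t-w_n|$ is $\pi$ times the Hilbert transform of $\chi_{[-\delta,0]}\ast\mu_n$. The sum of these convolutions has $L^1$-norm $M\delta$. The Hilbert transform is of weak type $(1,1)$ by Kolmogorov's theorem (see e.g.\ \cite{Gra}). Consequently, the increment of the sum in \eqref{riesz} exceeds $\lambda/2$ only on a set of measure at most $CM\delta/\lambda$.

The increment of $H_1$ is at most $CN\delta$. By Chebyshev's inequality, it exceeds $\lambda/2$ on a subset of $[-1,1]$ of measure at most $CN\delta/\lambda$. This proves the case $d=1$.

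For $d>1$ and $t'\in[-1,1]^{d-1}$, put $N(t')=-\log|E(t',\zeta^0_d)|$. Applying \eqref{mean} in the first $d-1$ variables, one after the other, gives $\int N(t')\dd t'\leq C^{d-1}N$. Whenever $N(t')$ is finite, apply the one-dimensional result to $E(t',\cdot)$, with $N(t')$ in place of $N$. Integration over $t'$ finishes the proof.
\end{proof}

\begin{theorem}\label{thm:increment}
Let $f\in L^2(\R^d)\setminus\{0\}$ and let $U\subseteq\R^d$ be open and bounded. Suppose that $\omega\cdot\nabla\Psi_f\leq-2\eta$ almost everywhere on $U$, for some $\eta>0$. Then
\begin{equation*}
\lim_{a\to\infty}\vol\left\{y\in U\;\middle|\;\left|L_af\left(y+\tfrac{\omega}{a}\right)\right|>e^{-\eta a}\,|L_af(y)|\right\}=0.
\end{equation*}
\end{theorem}

\begin{proof}
After a rotation, we may assume $\omega=|\omega|e_d$. Write $u_a=a^{-2}\log|L_af|$, let $B_a$ be the set in the statement, and fix $\varepsilon>0$.

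Let $y_0\in U$ be a point at which $\Psi_f$ is differentiable and $\omega\cdot\nabla\Psi_f(y_0)\leq-2\eta$. Put
\begin{equation*}
\ell(z)=\Psi_f(y_0)+\nabla\Psi_f(y_0)\cdot(z-y_0)\qquad(z\in\C^d).
\end{equation*}
For all sufficiently small $\rho>0$, we have $\Psi_f\leq\ell+\varepsilon\rho$ on $y_0+[-4\rho,4\rho]^d$. Fix such a $\rho$ and consider the entire functions
\begin{equation*}
E_a(\zeta):=L_af(y_0+\rho\zeta)\,\exp\left(-a^2\left(\ell(y_0+\rho\zeta)+2\varepsilon\rho\right)\right).
\end{equation*}
By Lemma \ref{lm:growth} a), $|E_a|\leq1$ on the polydisc of radius $4$ for large $a$.

Let $\Delta\subseteq\C^d$ be the polydisc of radius $\rho$ around $y_0$. Each limit $u$ from Lemma \ref{lm:growth} b) has mean at least $u(y_0)=\Psi_f(y_0)$ over $\Delta$. The mean of $\re\ell$ over $\Delta$ is exactly $\Psi_f(y_0)$. For all large $a$, there is thus a point of $\Delta$ at which $u_a-\re\ell\geq-\varepsilon\rho$. Hence $E_a$ satisfies the hypotheses of Lemma \ref{lm:weak} with $N=3\varepsilon\rho a^2$.

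Put $\delta=|\omega|/(a\rho)$, which is at most $1$ for large $a$. For $y=y_0+\rho t$ outside a null set,
\begin{equation*}
\frac{|L_af(y+\omega/a)|}{|L_af(y)|}=e^{a\,\omega\cdot\nabla\Psi_f(y_0)}\,\frac{|E_a(t+\delta e_d)|}{|E_a(t)|}\leq e^{-2\eta a}\,\frac{|E_a(t+\delta e_d)|}{|E_a(t)|}.
\end{equation*}
Apply Lemma \ref{lm:weak} with $\lambda=\eta a$. For the cube $K=y_0+[-\rho,\rho]^d$ and all large $a$, it gives
\begin{equation}\label{cube}
\vol(B_a\cap K)\leq\frac{3C_d\,\varepsilon|\omega|}{\eta}\,\vol(K).
\end{equation}

Almost every point of $U$ is the centre of arbitrarily small cubes with this property. By Vitali's covering theorem, finitely many disjoint ones, contained in $U$, cover $U$ up to a set of measure less than $\varepsilon$. Summing \eqref{cube}, we obtain
\begin{equation*}
\limsup_{a\to\infty}\vol(B_a)\leq\varepsilon+\frac{3C_d\,\varepsilon|\omega|}{\eta}\,\vol(U).
\end{equation*}
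It remains to let $\varepsilon\to0$.
\end{proof}

\subsection{Phase propagation}

We can now propagate along polygonal paths, whether or not $\widehat f$ vanishes at the corners.

\begin{lemma}\label{lm:local}
Under the assumptions of Theorem \ref{thm:spectrum}, there are an open set $Q$ meeting $S(f)$ and a number $\gamma\in\C$ such that $\widehat g=\gamma\widehat f$ almost everywhere on $Q$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:spectrum}, $f$ and $g$ have a common spectrum $S$, and so $\Psi_f=\Psi_g=:\Psi$. As $S$ has positive measure, it contains a point $\xi_0$ with $\omega_j\cdot\xi_0\neq0$ for all $j$. By Lemma \ref{lm:linked} b), we may change the signs of the $\omega_j$ so that $\omega_j\cdot\xi_0<0$ for all $j$.

A point of $S$ nearest to $y$ lies within $2|y-\xi_0|$ of $\xi_0$. Hence there are $\eta>0$ and an open ball $U$ around $\xi_0$ such that $\omega_j\cdot\nabla\Psi\leq-2\eta$ almost everywhere on $U$, for all $j$. Choose $r>0$ so small that the closure of
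\begin{equation*}
Q:=\left\{\xi_0+s_1\omega_1+\dots+s_d\omega_d\;\middle|\;|s_j|<r\text{ for all }j\right\}
\end{equation*}
lies in $U$.

Consider the $\C^2$-valued functions $\Phi=(\widehat f,\widehat g)$ and $\mathbf L_a=(L_af,L_ag)$. For almost every $y\in\R^d$, we may define
\begin{equation*}
v_a(y):=\frac{\mathbf L_a(y)}{|\mathbf L_a(y)|},\qquad r_{j,a}(y):=\frac{\mathbf L_a(y+\omega_j/a)}{|\mathbf L_a(y)|}.
\end{equation*}
Theorem \ref{thm:increment}, applied to $f$ and to $g$, shows that $r_{j,a}\to0$ in measure on $U$.

The vector $(D_{\omega_j,a}f,D_{\omega_j,a}g)$ equals $|\mathbf L_a|\,(r_{j,a}-v_a)$. For $a\in A$ and $y'-y\in\frac2a\Z\,\omega_j$, relation \eqref{linked} says that its values at $y$ and $y'$ have determinant zero. Therefore
\begin{equation}\label{step}
\left|\det\left(v_a(y),v_a(y')\right)\right|\leq|r_{j,a}(y)|+|r_{j,a}(y')|+|r_{j,a}(y)|\,|r_{j,a}(y')|.
\end{equation}
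The left-hand side no longer involves the orientation. It also obeys the triangle inequality, because unit vectors $v,w\in\C^2$ satisfy $\sqrt2\,|\det(v,w)|=\|vv^\ast-ww^\ast\|$ in the Frobenius norm.

Fix $\tau=t_1\omega_1+\dots+t_d\omega_d$ and let $Q_\tau=Q\cap(Q-\tau)$. For $a\in A$, choose $\tau_{j,a}\in\frac2a\Z\,\omega_j$ within $|\omega_j|/a$ of $t_j\omega_j$. Starting from $y\in Q_\tau$, form the path
\begin{equation*}
y_{0,a}=y,\qquad y_{j,a}=y_{j-1,a}+\tau_{j,a}\quad(1\leq j\leq d).
\end{equation*}
The points $y+t_1\omega_1+\dots+t_j\omega_j$ belong to $Q$. Hence all $y_{j,a}$ lie in $U$ for large $a$, uniformly in $y$. Each map $y\mapsto y_{j,a}$ is a translation and thus preserves measure. Adding \eqref{step} over the $d$ steps gives
\begin{equation}\label{path}
\det\left(v_a(y),v_a(y_{d,a})\right)\to0\quad\text{in measure on }Q_\tau
\end{equation}
as $a\to\infty$ in $A$.

Suppose that $y$ and $y+\tau$ are Lebesgue points of both $\widehat f$ and $\widehat g$, and that $\Phi$ is non-zero at both. Since $y_{d,a}=y+\tau+O(1/a)$, Lemma \ref{lm:init} a) gives
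\begin{equation*}
v_a(y)\to\frac{\Phi(y)}{|\Phi(y)|},\qquad v_a(y_{d,a})\to\frac{\Phi(y+\tau)}{|\Phi(y+\tau)|}.
\end{equation*}
Together with \eqref{path}, this shows that $\det(\Phi(y),\Phi(y+\tau))=0$ for almost every $y\in Q_\tau$, the identity being trivial where one of the vectors vanishes.

As $\tau$ was arbitrary, Fubini's theorem yields $\det(\Phi(y),\Phi(y'))=0$ for almost all $(y,y')\in Q\times Q$. Since $\xi_0\in S$, the function $\widehat f$ is non-zero on a subset of $Q$ of positive measure. Fixing a suitable $y$ in this subset proves the claim with $\gamma=\widehat g(y)/\widehat f(y)$.
\end{proof}

The passage from $Q$ to all of $\R^d$ uses the linearity of \eqref{linked}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lm:basic} d), part a) follows from part b) applied to $\Omega\cup(-\Omega)$. In b), we may assume $f,g\neq0$, as in the proof of Theorem \ref{thm:R}. Choose a basis $\omega_1,\dots,\omega_d\in\Omega$. By Lemma \ref{lm:linked} a), $f$ and $g$ are $\omega_j$-linked for every $j$.

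Take $Q$ and $\gamma$ from Lemma \ref{lm:local}. By Lemma \ref{lm:linked} b), $f$ and $g-\gamma f$ are also $\omega_j$-linked for every $j$. The set $Q$ meets $S(f)$ but not $S(g-\gamma f)$. In view of Theorem \ref{thm:spectrum}, this is possible only if $g-\gamma f=0$. Finally, equality of the moduli gives $|\gamma|=1$.
\end{proof}

\subsection{Consequences and examples}

For the first two corollaries, let $\Omega\subseteq\R^d\setminus\{0\}$ be a finite spanning set, let $\alpha>1$, and put $\Lambda=\Omega\times\alpha^{\Z}$. For $\lambda=(\omega,a)\in\Lambda$, write $U[\lambda]f=|W_\omega f(\cdot,a)|$. Iterating these operators produces Mallat's scattering cascade \cite{Mal}. Since the modulus destroys bandlimitedness in general, uniqueness theorems for bandlimited signals cannot be iterated. Theorem \ref{thm:main} can.

\begin{corollary}\label{cor:scattering}
For each $m\geq1$, the $m$-th layer
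\begin{equation*}
\left(U[\lambda_m]\cdots U[\lambda_1]f\right)_{(\lambda_1,\dots,\lambda_m)\in\Lambda^m}
\end{equation*}
determines a real-valued $f\in L^2(\R^d)$ up to sign.
\end{corollary}

\begin{proof}
The case $m=1$ is Theorem \ref{thm:main} a). For $m\geq2$, the entries of layer $m-1$ are real $L^2$-functions, so layer $m$ determines each of them up to sign. As they are non-negative, it determines them exactly.
\end{proof}

As in \cite{AG,MW}, injectivity implies that the reconstruction is continuous.

\begin{corollary}\label{cor:continuity}
Let $f,f_n\in L^2(\R^d)$ be real-valued. If $\sum_{\lambda\in\Lambda}\|U[\lambda]f_n-U[\lambda]f\|_2^2\to0$, then $\min_\pm\|f_n\pm f\|_2\to0$.
\end{corollary}

\begin{proof}
The function $\sum_{(\omega,a)\in\Lambda}|\widehat{\psi_\omega}(a\xi)|^2$ is continuous and positive on $\R^d\setminus\{0\}$, and it is invariant under $\xi\mapsto\alpha\xi$. It is thus bounded above and below, so $\|f\|_\ast^2=\sum_\lambda\|U[\lambda]f\|_2^2$ defines an equivalent Hilbert norm. By assumption, $\|f_n\|_\ast\to\|f\|_\ast$.

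Every subsequence of $(f_n)$ therefore has a further subsequence converging weakly to some real $g$. Along it, $W_\omega f_n\to W_\omega g$ pointwise, so $U[\lambda]g=U[\lambda]f$ for all $\lambda$. Theorem \ref{thm:main} gives $g=\pm f$. Since the norms converge, the convergence is strong.
\end{proof}

Image processing also uses elongated Morlet wavelets, defined by $\widehat{\psi_{\omega,B}}(\xi)=\widehat{\psi_\omega}(B\xi)$ with $B\in\mathrm{GL}(d,\R)$. Denote the corresponding transform by $W_{\omega,B}$.

\begin{corollary}\label{cor:elongated}
Suppose that $B_1^{-1}\omega_1,\dots,B_d^{-1}\omega_d$ form a basis of $\R^d$. Let $f,g\in L^2(\R^d)$ be real-valued with $|W_{\omega_j,B_j}f|=|W_{\omega_j,B_j}g|$ on $\R^d\times A$ for all $j$. Then $g=\pm f$ in each of the following cases.
\begin{enumerate}[a)]
\item All $B_j$ are equal.
\item $\widehat f\neq0$ almost everywhere. This holds for every compactly supported $f\neq0$.
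\end{enumerate}
\end{corollary}

\begin{proof}
Define the real signal $f_B$ by $\widehat{f_B}(\xi)=\widehat f(B^{-1}\xi)$. A change of variables gives
\begin{equation*}
W_{\omega,B}f(b,a)=|\det B|^{-1}\,W_\omega f_B(B^{-T}b,a).
\end{equation*}
This reduces a) to Theorem \ref{thm:main}. For b), apply Lemmas \ref{lm:basic} d), \ref{lm:linked} and \ref{lm:line} to $f_{B_j}$ and $g_{B_j}$. They show that $\widehat g/\widehat f$ is invariant almost everywhere under each translation along $B_j^{-1}\omega_j$. Hence the quotient is constant almost everywhere, and the constant must be $\pm1$. If $f\neq0$ has compact support, then $\widehat f$ is real-analytic and vanishes only on a null set.
\end{proof}

Lastly, the spanning condition in Theorem \ref{thm:main} b) is necessary.

\begin{example}\label{ex:span}
Let $d\geq2$ and suppose that $\Omega$ does not span $\R^d$. Then there are linearly independent $f,g\in L^2(\R^d)$ with $|W_\omega f|=|W_\omega g|$ at all scales, for every $\omega\in\Omega$.
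\end{example}

\begin{proof}
We may assume $\Omega\perp e_d$. Each $\psi_\omega$ is then the product of a function of $x'=(x_1,\dots,x_{d-1})$ and a real Gaussian in $x_d$. Take $f(x)=p(x')q(x_d)$ and $g(x)=p(x')\overline{q(x_d)}$, where $p\neq0$ and $q,\overline q$ are linearly independent.
\end{proof}

\section{Concluding remarks}

For every unbounded set of scales and every dimension, we have proved uniqueness in the following situations:
\begin{enumerate}[1)]
\item arbitrary real $f\in L^2(\R^d)$, with $d$ independent orientations and a common Gaussian envelope;
\item arbitrary complex $f\in L^2(\R^d)$, with $d$ independent orientations and their opposites;
\item real $f$ with $\widehat f\neq0$ almost everywhere, with an envelope that may depend on the orientation.
\end{enumerate}
In case 2), neither a non-spanning set of orientations nor a finite set of dyadic scales is sufficient. Gaps in the support, which are the obstruction in \cite{Bar}, have no counterpart in cases 1) and 2), because the phase travels along an entire regularization of $\widehat f$.

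The method leaves some questions open. It does not treat complex signals at discrete scales when the opposite orientations are missing, and it does not remove the assumption on $\widehat f$ in case 3). We also do not know whether some finite set of dyadic scales determines all real signals, although Example \ref{ex:two} shows that two neighbouring ones do not.

\begin{thebibliography}{99}

\bibitem{ABW1} R.~Alaifari, F.~Bartolucci and M.~Wellershoff, \textit{Phase retrieval of bandlimited functions for the wavelet transform}, Appl. Comput. Harmon. Anal. 64 (2023); arXiv:2009.05029.

\bibitem{ABW2} R.~Alaifari, F.~Bartolucci and M.~Wellershoff, \textit{Unique wavelet sign retrieval from samples without bandlimiting}, arXiv:2302.08129.

\bibitem{ADGT} R.~Alaifari, I.~Daubechies, P.~Grohs and G.~Thakur, \textit{Reconstructing real-valued functions from unsigned coefficients with respect to wavelet and other frames}, J. Fourier Anal. Appl. 23 (2017).

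\bibitem{AG} R.~Alaifari and P.~Grohs, \textit{Phase retrieval in the general setting of continuous frames for Banach spaces}, SIAM J. Math. Anal. 49 (2017).

\bibitem{Bar} D.~Bartusel, \textit{Injectivity conditions for STFT phase retrieval on $\Z$, $\Z_d$ and $\R^d$}, J. Fourier Anal. Appl. 29 (2023).

\bibitem{BM} J.~Bruna and S.~Mallat, \textit{Invariant scattering convolution networks}, IEEE Trans. Pattern Anal. Mach. Intell. 35 (2013).

\bibitem{Fu} H.~F\"uhr, \textit{Phase retrieval for wavelet transforms in arbitrary dimensions}, arXiv:2612.03844.

\bibitem{Gra} L.~Grafakos, \textit{Classical Fourier Analysis}, 3rd ed., Springer, 2014.

\bibitem{H1} L.~H\"ormander, \textit{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{H2} L.~H\"ormander, \textit{The Analysis of Linear Partial Differential Operators II}, Springer, 1983.

\bibitem{LNWZ} B.~Liu, M.~Ning, L.~Wu and Q.~Zhang, \textit{Phase retrieval of bandlimited signals using a Morlet wavelet and an admissible companion}, arXiv:2610.39145.

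\bibitem{Mal} S.~Mallat, \textit{Group invariant scattering}, Comm. Pure Appl. Math. 65 (2012).

\bibitem{MW} S.~Mallat and I.~Waldspurger, \textit{Phase retrieval for the Cauchy wavelet transform}, J. Fourier Anal. Appl. 21 (2015); arXiv:1404.1183.

\bibitem{Wal} I.~Waldspurger, \textit{Phase retrieval for wavelet transforms}, IEEE Trans. Inform. Theory 63 (2017); arXiv:1512.07024.

\bibitem{Wel} M.~Wellershoff, \textit{Phase retrieval of entire functions and its implications for Gabor phase retrieval}, J. Funct. Anal. 286 (2024).

\end{thebibliography}

\end{document}
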